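\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tM}{\tilde M}
\newcommand{\tG}{\tilde\Gamma}

\title[Mean Curvature Flow with Boundary: A Short Proof]
{A Short Proof of White's Theorem on Mean Curvature Flow with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of White's existence and boundary regularity theorem
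for mean curvature flow with fixed boundary in a strictly mean-convex manifold.
Boundary regularity is proved first, with uniform estimates. As a result,
the existence proof needs compactness only for flows without boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of White's theorem~\cite{Whi21} on hypersurfaces
that move by mean curvature while their boundary is held fixed.
There are four steps.
\begin{enumerate}
\item An explicit test function in Brakke's inequality confines the flow to a
 wedge near each boundary point. See~\S\ref{s:barrier}.
\item Integration by parts shows that a shrinker in a wedge is a sum of
 halfplanes, and parity leaves only one of them. See~\S\ref{s:shrinker}.
\item Monotonicity turns this into boundary regularity, with estimates that
 are uniform among flows of bounded area.
 See~\S\ref{s:monotonicity} and~\S\ref{s:regularity}.
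\item The estimates apply to Ilmanen's approximating flows, and this gives
 existence. See~\S\ref{s:existence}.
\end{enumerate}

Here is the theorem \cite[Theorem~1.1]{Whi21}. The terms are defined
in~\S\ref{s:notation}.

\begin{theorem}\label{t:main}
Let $N$ be a compact Riemannian $(m+1)$-manifold with smooth, strictly
mean-convex boundary, and let $\Gamma$ be a smooth, closed $(m-1)$-dimensional
submanifold of $\partial N$.
\begin{enumerate}[\upshape (a)]
\item Suppose $M_0\subset N$ is $m$-rectifiable, $\Hh^m(M_0)<\infty$, and
 $\partial[M_0]=[\Gamma]$ mod $2$. Then some standard Brakke flow
 $t\in[0,\infty)\mapsto M(t)$ with boundary $\Gamma$ satisfies
 \[
   \lim_{t\downarrow0}M(t)=M(0)=\Hh^m\llcorner M_0.
 \]
\item Every standard Brakke flow in $N$ with boundary $\Gamma$ is smooth, with
 multiplicity one, near every point $(p,t)$ with $p\in\Gamma$ and $t>0$.
\end{enumerate}
\end{theorem}

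We deduce part (a) from the following uniform version of part (b).
An \emph{admissible} flow is one that has the properties of a standard flow,
except that unit-regularity is not assumed at points of $\Gamma$.

\begin{theorem}\label{t:uniform}
Let $N$ be a Riemannian $(m+1)$-manifold, not necessarily compact, with smooth,
strictly mean-convex boundary. Let $\Gamma$ be a smooth, properly embedded
$(m-1)$-dimensional submanifold of $\partial N$. Let $\Ff$ be a family of
admissible flows $t\in[0,\infty)\mapsto M(t)$ in $N$ with boundary $\Gamma$,
whose areas in each compact set are uniformly bounded.
Then each point $(p,t_0)$ with $p\in\Gamma$ and $t_0>0$ has a coordinate
neighborhood in which every flow in $\Ff$ is a multiplicity-one graph, smooth
up to $\Gamma$, with $C^k$ bounds that do not depend on the flow.
\end{theorem}

The outline of the regularity proof (wedge, halfplanes, parity) is White's,
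as is the use of elliptic regularization with boundary.
The simplifications are as follows.
In~\cite[\S17]{Whi21}, the wedge comes from a family of solutions to a
nonlinear Dirichlet problem, together with a gradient estimate, the Hopf lemma,
and an avoidance principle. Here it comes from a formula.
In~\cite[\S15]{Whi21}, shrinkers in a wedge are classified using further
barrier flows and the strong maximum principle for varifolds.
Here we insert one vectorfield in the first variation.
Finally, \cite[\S\S3, 4, 10, 13]{Whi21} builds compactness and closure theorems
for flows with boundary. Theorem~\ref{t:uniform} makes those theorems
unnecessary. It also removes the need for Allard's boundary regularity theorem
and for the boundary case of the local regularity theorem of~\cite{Whi05}.
In exchange, we quote the usual compactness theorem for flows without boundary
(which includes Brakke's orthogonality theorem) and a classical estimate for
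Lipschitz solutions of parabolic equations.

In~\S\ref{s:weak}, which is not needed for Theorem~\ref{t:main}, we recover the
more general regularity statements \cite[Theorems~1.2 and~17.1]{Whi21}.
We do not treat moving boundaries, or existence when $\Gamma\not\subset\partial N$
or the codimension is greater than one; for these see~\cite{Whi21}.

Several of the ideas have earlier sources.
The use of a rotational vectorfield in~\S\ref{s:shrinker} adapts to shrinkers
Allard's argument for stationary cones \cite[5.1]{All75};
see~\cite{DR18} for the role of wedges in min-max theory.
The inequality for an odd number of unit vectors is essentially
Problem~1 of the 1973 International Mathematical Olympiad.
Using Brakke's inequality as a maximum principle goes back to \cite{Bra78} and
\cite[\S10]{Ilm94}, and working with well-chosen time slices to~\cite{Ilm95}.
The construction and estimates in~\S\ref{s:existence} follow
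Ilmanen~\cite{Ilm94}. Stone~\cite{Sto96} proved boundary regularity at the first
singular time under additional hypotheses.
Gasparetto~\cite{Gas22} proved an $\eps$-regularity theorem at the boundary, and
Stuvard and Tonegawa~\cite{ST21} constructed Brakke flows with fixed boundary
by a different method. We use none of these last three results.

\section{Notation and Quoted Results}\label{s:notation}

Throughout, $N$ is a smooth Riemannian $(m+1)$-manifold, and $\Gamma$ is a smooth,
properly embedded $(m-1)$-dimensional submanifold.
We regard $N$ as a closed subset of a manifold $N^+$ of the same dimension without
boundary. A flow in $N$ is a flow in $N^+$ that is supported in $N$.

We identify an integral varifold with its Radon measure $M$, and write
$Mu=\int u\,dM$. The components of a vector $v$ tangent and normal to $M$ are
$v^T$ and $v^\perp$. The points of odd multiplicity carry a mod $2$ flat
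chain $[M]$. The sum of the $m$ smallest eigenvalues of a symmetric form $S$ is
$\Tr_mS$, so that $\Div_M\nabla u\ge\Tr_m\nabla^2u$.
The following definitions are those of~\cite{Whi21}.

\begin{definition}
An {\bf integral Brakke flow with boundary} $\Gamma$ is a Borel family of Radon
measures $M(t)$, for $t$ in an interval, with these properties.
\begin{enumerate}[(i)]
\item For almost all $t$, $M=M(t)$ is an integral $m$-varifold, and there are
 vectorfields $H$ and $\nu$, with $H=H^\perp$ and $|\nu|\le1$, such that
 \begin{equation}\label{e:first}
   \int\Div_MX\,dM=-\int H\cdot X\,dM+\int_\Gamma\nu\cdot X\,d\Hh^{m-1}
   \qquad(X\in C^1_c).
 \end{equation}
\item The function $1+|H|^2$ is locally integrable with respect to $dM(t)\,dt$.
\item For $a\le b$ and for nonnegative, compactly supported $C^2$ functions $u(x,t)$,
 \begin{equation}\label{e:brakke}
   (Mu)(b)-(Mu)(a)\le\int_a^b\!\!\int
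   \left(-u|H|^2+H\cdot\nabla u+\partial_tu\right)dM(t)\,dt.
 \end{equation}
\end{enumerate}
The flow is {\bf unit-regular} if it is smooth near each point off $\Gamma$ with
Gauss density $1$ and near each point on $\Gamma$ with Gauss density $\frac12$.
(The Gauss density is the limit of the function $F$ of~\S\ref{s:monotonicity}.
Smooth flows have multiplicity one and do not vanish suddenly.)
The flow is {\bf standard} if it is unit-regular and
$\partial[M(t)]=[\Gamma]$ for almost all $t$.
It is {\bf admissible} if the same holds with unit-regularity required only
off $\Gamma$.
\end{definition}

Taking $u=\zeta(x)^2$ in~\eqref{e:brakke} gives
$M(t)\zeta^2\le M(0)\zeta^2+\int_0^t\int|\nabla\zeta|^2\,dM\,dt$, so each flow has
locally bounded area.

We use Nash's embedding theorem, Allard's interior regularity
theorem~\cite[\S8]{All72}, the basic theory of mod $2$ flat chains (compactness,
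rectifiability, slicing, and lower semicontinuity of mass; see \cite{Fle66} and
\cite[\S5]{Whi09}), and the following four results.

\begin{enumerate}[(A)]
\item \emph{Compactness of varifolds} \cite[6.4]{All72}, \cite[Theorem~3.3]{Whi09}.
 A sequence of integral varifolds $\mu_i$ in $\RR^n$ with locally uniformly bounded
 masses and first variations has a subsequence that converges as varifolds to an
 integral varifold $\mu$. If the chains $\partial[\mu_i]$ converge, then their
 limit is $\partial[\mu]$.

\item \emph{The conormal} \cite[3.1]{All75}.
 In~\eqref{e:first}, $\nu$ is normal to $\Gamma$ almost everywhere.

\item \emph{Compactness of flows without boundary.}
 Let $M_i$ be unit-regular integral Brakke flows without boundary, on an open
 time interval, for metrics $g_i$ that converge smoothly to $g$.
 Suppose that the areas are locally uniformly bounded.
 Then a subsequence converges at every time to an integral Brakke flow $M$
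 \cite[7.1]{Ilm94}, \cite[5.8]{Bra78}.
 The limit is unit-regular, and the convergence is smooth wherever $M$ is smooth
 or empty \cite{Whi05}, \cite[Theorem~4.2]{SW20}; see also
 \cite[Theorem~8]{HMW25} for varying metrics.
 If $\partial[M_i(t)]=0$ for almost all $t$, then the same is true of $M$
 \cite[Theorem~4.2]{Whi09}.

\item \emph{Lipschitz solutions.}
 Let $Q_r=\{(x,t)\in\RR^m\times\RR: x_1>0,\ |x|<r,\ |t|<r^2\}$.
 Suppose that $f\in C^\infty(Q_r)$ satisfies $|f|\le Kx_1$, $|Df|\le K$, and
 \[
   \partial_tf=a^{jk}(x,f,Df)D_{jk}f+b(x,f,Df),
 \]
 where $a^{jk}$ and $b$ are smooth and $(a^{jk})$ is positive definite.
 Then $f$ is smooth on $\overline{Q_{r/2}}$, and its $C^k$ norm there is bounded
 in terms of $k$, $K$, $r$, and the equation.
 (Krylov's boundary estimate~\cite{Kry83} and the interior H\"older gradient
 estimate bound $Df$ in $C^\alpha$ up to $\{x_1=0\}$, and then Schauder theory
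 applies. See \cite[Chapters~IV, VII, XII]{Lie96}.)
\end{enumerate}

\section{A Barrier}\label{s:barrier}

\begin{lemma}\label{l:barrier}
Let $M(\cdot)$ be an integral Brakke flow in $N$ with boundary $\Gamma$, let $O$ be
open, and let $\phi$ be a smooth function on $(O\cap N)\times[0,T]$ such that
$\{\phi>0\}$ has compact closure in that set.
Suppose that $\phi\le0$ on $\Gamma\times[0,T]$ and on $\spt M(0)\times\{0\}$, and that
\[
  \partial_t\phi\le\Tr_m\nabla^2\phi\quad\text{where $\phi>0$}.
\]
Then $\phi(\cdot,t)\le0$ on $\spt M(t)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The function $u=\phi_+^3$ is $C^2$, $(Mu)(0)=0$, and $\nabla u=0$ on $\Gamma$.
By~\eqref{e:brakke} and~\eqref{e:first},
\[
  (Mu)(t)\le\int_0^t\!\!\int(\partial_tu-\Div_M\nabla u)\,dM\,dt
  \le\int_0^t\!\!\int3\phi_+^2(\partial_t\phi-\Div_M\nabla\phi)\,dM\,dt\le0.
  \qedhere
\]
\end{proof}

Let $d$ be the signed distance to $\partial N$, positive inside $N$, and let
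$\kappa_1,\dots,\kappa_m$ be the principal curvatures of $\partial N$. Near a given
compact part of $\partial N$, set
\[
  w=-d+c_0d^2,
\]
where the constant $c_0$ satisfies $2c_0>\max|\kappa_j|$. On $\partial N$,
\begin{equation}\label{e:eigen}
  \text{the eigenvalues of $\nabla^2w$ are $\kappa_1,\dots,\kappa_m$, and $2c_0$.}
\end{equation}
Thus $\Tr_m\nabla^2w$ is the mean curvature of $\partial N$.

If $p\in\Gamma\subset\partial N$, we choose coordinates
$(x_1,x_2,y)\in\RR\times\RR\times\RR^{m-1}$, centered at $p$ and orthonormal at $p$,
such that $x_1=-w$ and $\Gamma=\{x_1=x_2=0\}$. In these coordinates,
$N=\{x_1\ge0\}$.

\begin{theorem}\label{t:confine}
Suppose $\partial N$ is strictly mean convex, $p\in\Gamma\subset\partial N$, and
$t_0>0$. There are a neighborhood $O$ of $p$ and a constant $K$ such that, for every
integral Brakke flow in $N$ with boundary $\Gamma$ that starts at time $0$,
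\[
  O\cap\spt M(t)\subset\{|x_2|\le Kx_1\}\qquad(t_0/2\le t\le2t_0).
\]
\end{theorem}

\begin{proof}
Near $p$, we have $\Tr_m\nabla^2w\ge c>0$. Let $\zeta$ be a cutoff function supported
there and equal to $1$ on a smaller neighborhood $O$. Let
\[
  \phi=-x_1\pm\eps t\,\zeta x_2 .
\]
In $N$, we have $\phi\le0$ on $\Gamma$, at time $0$, and outside $\spt\zeta$.
For $t\le2t_0$,
\[
  \partial_t\phi-\Tr_m\nabla^2\phi\le-c+C\eps,
\]
which is negative if $\eps>0$ is small. By Lemma~\ref{l:barrier},
$\eps t|x_2|\le x_1$ on $O\cap\spt M(t)$.
\end{proof}

\section{Shrinkers in a Wedge}\label{s:shrinker}

A {\bf wedge} in $\RR^{m+1}$ is a rotated copy of a set
\[
  W=\{|x_2|\le Kx_1\},\qquad 0<K<\infty.
\]
The {\bf edge} of $W$ is $L=\{x_1=x_2=0\}$.

\begin{definition}\label{d:shrinker}
Let $L$ be an $(m-1)$-dimensional linear subspace of $\RR^{m+1}$.
A {\bf shrinker with boundary} $L$ is an integral $m$-varifold $\mu$ such that
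$\partial[\mu]=[L]$, $\sup_r r^{-m}\mu\BB(0,r)<\infty$, and
\begin{equation}\label{e:shrinker}
  \left|\int\left(\Div_\mu X-\tfrac12x^\perp\cdot X\right)d\mu\right|
  \le\int_L|X|\,d\Hh^{m-1}\qquad(X\in C^1_c).
\end{equation}
\end{definition}

\begin{theorem}[Halfplane Theorem]\label{t:halfplane}
A shrinker $\mu$ with boundary $L$ that is supported in $W$ is a halfplane with
multiplicity one.
\end{theorem}

\begin{proof}
Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, with
$|\theta|<\pi/2$ on $W\setminus L$, and let $e_r$ and $e_\theta$ be the corresponding
unit vectorfields. Let $Y=\theta\,re_\theta$. Since $re_\theta$ is a Killing field and
$\nabla\theta=e_\theta/r$,
\[
  \Div_\mu Y=|e_\theta^T|^2,\qquad x\cdot Y=0,\qquad|Y|\le2r.
\]
Let $\eta_j$ be cutoff functions, compactly supported in $\RR^{m+1}\setminus L$, that
are eventually $1$ on each compact subset of $\RR^{m+1}\setminus L$ and that satisfy
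$r|\nabla\eta_j|\le C$. With $X=\eta_je^{-|x|^2/4}Y$, \eqref{e:shrinker} becomes
\[
  \int\left(\eta_j|e_\theta^T|^2+(\nabla\eta_j)^T\cdot Y\right)e^{-|x|^2/4}\,d\mu=0.
\]
Now $\mu(L)=0$, so dominated convergence gives $e_\theta^T=0$ almost everywhere.

Thus the tangent plane to $\mu$ is $e_\theta^\perp$, and in particular $x^\perp=0$.
For $f\in C^1_c(\{x_1>0\})$, taking $X=fe_r$ and $X=f\,\partial/\partial y_j$
in~\eqref{e:shrinker} gives
\[
  \int\frac{\partial f}{\partial r}\,d\mu=\int\frac{\partial f}{\partial y_j}\,d\mu=0.
\]
Hence $d\mu=dr\,dy\,d\sigma(\theta)$ for a finite measure $\sigma$.
The density of $\mu$ at a point with angle $\theta$ is $\sigma\{\theta\}$, and this is
a positive integer $\mu$-almost everywhere. So $\mu$ is a sum of $k$ halfplanes,
with angles $\theta_1\le\dots\le\theta_k$. Since $\partial[\mu]=[L]$, $k$ is odd.

Let $v_j=(\cos\theta_j,\sin\theta_j,0)$. By the divergence theorem
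and~\eqref{e:shrinker}, $|\sum v_j|\le1$. Let $\ell=(k+1)/2$ be the middle index.
For $j<\ell$, the angles $\alpha=\theta_\ell-\theta_j$ and
$\beta=\theta_{k+1-j}-\theta_\ell$ are nonnegative and $\alpha+\beta<\pi$, so
\[
  v_\ell\cdot(v_j+v_{k+1-j})=\cos\alpha+\cos\beta>0.
\]
If $k\ge3$, this gives $v_\ell\cdot\sum v_j>1$, a contradiction. Hence $k=1$.
\end{proof}

\section{Monotonicity}\label{s:monotonicity}

In this section no convexity is assumed. Fix $p\in\Gamma$ and $t_0>0$.
Embed a small neighborhood $O$ of $p$ in $N^+$ isometrically as a proper submanifold
of a ball $\BB(0,4R)\subset\RR^n$, with $p=0$.
We consider the portions in $O$ of admissible flows that start at time $0$ and satisfy
$M(t)(O)\le\Lambda$. Constants $C$ may depend on $O$, $\Gamma$, $t_0$, and $\Lambda$,
but not on the flow. For vectorfields on $\RR^n$, \eqref{e:first} holds with $H+B$ in
place of $H$, where $B$ is bounded and normal to $N$.

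Let $\zeta$ be a cutoff function supported in $\BB(0,3R)$ and equal to $1$ on
$\BB(0,2R)$. Given a center $(q,\tau)$ with $q\in\Gamma\cap\BB(0,R)$ and
$\tau\ge s_0:=t_0/2$, write $s=\tau-t$ and set
\[
  G=(4\pi s)^{-m/2}e^{-|x-q|^2/(4s)},\qquad\rho=\zeta^2G,\qquad
  Z=H+\frac{(x-q)^\perp}{2s},
\]
\[
  F(s)=\int\rho\,dM(\tau-s),\qquad D(s)=s\int|Z|^2\rho\,dM(\tau-s).
\]
We put $D(s)=\infty$ on the null set of times at which~\eqref{e:first} or the
condition $\partial[M]=[\Gamma]$ fails.
The next lemma is Huisken's formula~\cite{Hui90} with a boundary term, as in
\cite[\S6]{Whi21}.

\begin{lemma}\label{l:monotone}
If $0<a\le b\le s_0$ and the flow is defined up to time $\tau-a$, then $F(a)\le C$ and
\begin{equation}\label{e:monotone}
  F(a)+\frac12\int_a^bD(s)\,\frac{ds}s\le F(b)+C\sqrt b.
\end{equation}
Furthermore,
\begin{equation}\label{e:ratio}
  M(t)\BB(q,r)\le Cr^m\qquad(t\ge t_0/2,\ r>0).
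\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tG+\Div_M\nabla G+|\nabla^\perp G|^2/G=0$ and
$Z=H-\nabla^\perp G/G$. Also, $B$ is normal to $M$ and to $H$, so
$B\cdot\nabla G=-G\,B\cdot Z$. Using the first variation formula with
$X=\zeta^2\nabla G$, we find that
$\int(-\rho|H|^2+H\cdot\nabla\rho+\partial_t\rho)\,dM$ is equal to
\[
  \int\left(-\rho|Z|^2+\zeta G\,Z\cdot(2\nabla\zeta-\zeta B)
     +\nabla\zeta^2\cdot\nabla G\right)dM
  -\int_\Gamma\zeta^2\,\nu\cdot\nabla G\,d\Hh^{m-1}.
\]
Since $G$ and $\nabla G$ are bounded on $\spt\nabla\zeta$, the first integrand is at
most $-\frac12\rho|Z|^2+C\rho+C$. By (B), $|\nu\cdot(x-q)|\le C|x-q|^2$ on $\Gamma$,
so the boundary integral is $O(s^{-1/2})$. Thus~\eqref{e:brakke} gives
\[
  F(a)+\frac12\int_a^bD(s)\,\frac{ds}s\le F(b)+C\int_a^b\left(F(s)+s^{-1/2}\right)ds.
\]
Since $F(s_0)\le C$, Gronwall's inequality gives $F\le C$, and \eqref{e:monotone}
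follows. For small $r$, \eqref{e:ratio} is the bound $F(r^2)\le C$ with
$\tau=t+r^2$. For other $r$, it follows from $M(t)(O)\le\Lambda$.
\end{proof}

Now consider a sequence of flows $M_i$ and of centers $(q_i,\tau_i)\to(p,t_0)$,
with corresponding functions $F_i$ and $D_i$.

\begin{lemma}\label{l:slice}
Suppose $s_i\to0$ and $D_i(s_i)\to0$. Let $\mu_i$ be obtained from
$M_i(\tau_i-s_i)$ by translating by $-q_i$ and dilating by $s_i^{-1/2}$.
Then, after passing to a subsequence, the $\mu_i$ converge to a shrinker $\mu$ in
$T_pN$ with boundary $L=T_p\Gamma$, and
\[
  F_i(s_i)\to(4\pi)^{-m/2}\int e^{-|x|^2/4}\,d\mu.
\]
\end{lemma}

\begin{proof}
By~\eqref{e:ratio}, $\mu_i\BB(0,r)\le Cr^m$. After rescaling, the boundaries converge
smoothly to $L$, the vectors $B$ tend uniformly to $0$, and the hypothesis on $D_i$
says that $\int|H+\frac12x^\perp|^2\,d\mu_i\to0$ on each ball.
Since $|\nu|\le1$, the first variations are locally uniformly bounded.
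By (A), a subsequence converges as varifolds to an integral varifold $\mu$ with
$\partial[\mu]=[L]$. Because $x^\perp$ depends continuously on the point and the
tangent plane, \eqref{e:first} gives~\eqref{e:shrinker} in the limit.
The Gaussian integrals converge because the area bound makes their tails uniformly
small.
\end{proof}

\section{Boundary Regularity}\label{s:regularity}

Suppose now that $\partial N$ is strictly mean convex and that
$p\in\Gamma\subset\partial N$. We identify $T_pN$ with $\RR^{m+1}$ using the
coordinates of~\S\ref{s:barrier}. By Theorem~\ref{t:confine}, every limit $\mu$ in
Lemma~\ref{l:slice} is supported in $W=\{|x_2|\le Kx_1\}$.
By Theorem~\ref{t:halfplane}, it is a multiplicity-one halfplane. Hence
\begin{equation}\label{e:half}
  \text{if $s_i\to0$ and $D_i(s_i)\to0$, then $F_i(s_i)\to\tfrac12$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
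Take the center to be $(p,t_0)$. By~\eqref{e:monotone}, $F(s)$ has a limit as
$s\to0$, and $\int_0^{s_0}D(s)\,ds/s<\infty$. So there are $s_i\to0$ with
$D(s_i)\to0$. By~\eqref{e:half}, the Gauss density at $(p,t_0)$ is $\frac12$.
A standard flow is smooth near such a point.
\end{proof}

To obtain uniform estimates, we let the flow and the center vary.

\begin{proposition}\label{p:blowup}
Let $\Ff$ be as in Theorem~\ref{t:uniform}. Suppose that $M_i\in\Ff$, $q_i\in\Gamma$,
$(q_i,\tau_i)\to(p,t_0)$, and $r_i\to0$. Translate $M_i$ in coordinates by
$-(q_i,\tau_i)$, and dilate parabolically by $1/r_i$.
Then a subsequence converges, smoothly on compact subsets of
$(\RR^{m+1}\setminus L)\times(-\infty,0)$, to a static multiplicity-one halfplane
in $W$ with boundary $L$.
\end{proposition}

\begin{proof}
The integrals $\int_0^{s_0}D_i\,ds/s$ are uniformly bounded, while the intervals
$(r_i^4,r_i^3)$ and $(r_i,r_i^{1/2})$ have $ds/s$-measure tending to infinity.
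So these intervals contain points $a_i$ and $b_i$, respectively, at which $D_i\to0$.
By~\eqref{e:half}, $F_i(a_i)$ and $F_i(b_i)$ both tend to $\frac12$, and therefore
by~\eqref{e:monotone},
\[
  \int_{a_i}^{b_i}D_i(s)\,\frac{ds}s\to0.
\]
After passing to a subsequence, $D_i(r_i^2s)\to0$ for almost every $s>0$.

By~\eqref{e:ratio} and (C), we may assume that the dilated flows converge in
$\RR^{m+1}\setminus L$ to a Brakke flow $M'$.
Dilating in coordinates and dilating in $\RR^n$ give the same limit, so
Lemma~\ref{l:slice}, with $s_i=r_i^2s$, shows that $M'(-s)$ is a multiplicity-one
halfplane in $W$ for almost every $s$. In particular $H=0$, and~\eqref{e:brakke}
gives $M'(b)\le M'(a)$ for $a\le b$.
Thus $M'(t)$ is the same halfplane for all $t<0$. By (C), the convergence is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
We claim that there is a $\delta>0$ with the following property.
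If $M\in\Ff$, $0<r<\delta$, $|y|<\delta$, and $|t-t_0|<\delta$, then the portion of
the flow in $O$ that lies over some neighborhood of $(r,y,t)$ is a single smooth
graph $x_2=f(x_1,y,t)$, of multiplicity one, with $|Df|\le K+1$.

If not, there are counterexamples $M_i$ and $(r_i,y_i,t_i)\to(0,0,t_0)$.
Apply Proposition~\ref{p:blowup} with $q_i=(0,0,y_i)$ and $\tau_i=t_i+r_i^2$.
The point $(r_i,y_i,t_i)$ becomes $(1,0,-1)$. Over a fixed neighborhood of that point,
the dilated flows lie in a bounded part of $W$, and they converge smoothly to the
graph of a linear function of slope at most $K$. This contradiction proves the claim.

Thus over $\{0<x_1<\delta,\ |y|<\delta,\ |t-t_0|<\delta\}$, each flow in $\Ff$ is the
graph of a smooth solution $f$ of the nonparametric mean curvature flow equation,
with $|f|\le Kx_1$ and $|Df|\le K+1$. The wedge meets $\{x_1\le0\}$ only in $\Gamma$,
which carries no mass by~\eqref{e:ratio}. The theorem now follows from (D).
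\end{proof}

\section{Existence}\label{s:existence}

We now prove Theorem~\ref{t:main}(a) by elliptic regularization.
The boundary costs little in Ilmanen's computations, because vertical vectorfields
are tangent to it. Theorem~\ref{t:uniform} enters in Step~4.

Let $A=\Hh^m(M_0)$ and $\tG=\Gamma\times(0,\infty)$. Let $z$ be the last coordinate on
$N^+\times\RR$, and let $e=\nabla z$. Enlarge $N$ to a compact manifold $N'$ by
attaching a thin collar $\{0\le w\le\eta\}$. By~\eqref{e:eigen}, if $\eta$ is small,
then $w$, regarded as a function on $N'\times\RR$, satisfies
$\Tr_{m+1}\nabla^2w>0$ over the collar.

\medskip\noindent{\bf Step 1: Minimizers.}
For $0<\eps\le1$, the compactness theorem for flat chains gives a rectifiable mod $2$
chain $P$ in $N'\times[0,\infty)$ that minimizes
\[
  I(P)=\frac1\eps\int e^{-z/\eps}\,d\mu
  \quad\text{subject to}\quad\partial P=[M_0\times\{0\}]+[\tG].
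\]
Here $\mu$ is the measure associated to $P$.
Comparison with $M_0\times[0,\infty)$ gives $I(P)\le A$.

Let $w_+$ be $w$ on the collar and $0$ on $N$. The forward flow of $-\nabla(w_+^3)$
maps $N'$ into itself, fixes $N$, and preserves $z$. Since
$\Div_P\nabla(w_+^3)>0$ where $w_+>0$, this flow would decrease $I$ if $\mu$ had mass
there. Thus $P$ is supported in $N\times[0,\infty)$.

Let $X$ be a $C^1$ vectorfield with compact support in the interior of
$N'\times[0,\infty)$. Move $P$ by the flow of $\pm e^{z/\eps}X$, and restore its
boundary by adding the strip swept out by $\tG$. Minimality gives
\begin{equation}\label{e:translator}
  \left|\int\left(\Div_PX-\frac1\eps e^\perp\cdot X\right)d\mu\right|
  \le\int_{\tG}|X^{\mathrm{nor}}|\,d\Hh^m,
\end{equation}
where $X^{\mathrm{nor}}$ is the component normal to $\tG$.
So~\eqref{e:first} holds in $\{z>0\}$, with $H=-e^\perp/\eps$ and $|\nu|\le1$.
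Taking $X=ue$, where $u$ has compact support in $\{z>0\}$, gives
\begin{equation}\label{e:vertical}
  \int\nabla u\cdot e^T\,d\mu=\frac1\eps\int u|e^\perp|^2\,d\mu.
\end{equation}

\medskip\noindent{\bf Step 2: Translating flows.}
For $t\ge0$, let $\tM_\eps(t)$ be the translate of $\mu$ by $-(t/\eps)e$, restricted to
$N\times(0,\infty)$. By~\eqref{e:vertical},
\begin{equation}\label{e:moving}
\begin{aligned}
  \frac d{dt}(\tM_\eps u)
  &=\int\left(\partial_tu-\frac1\eps\partial_zu\right)d\tM_\eps(t)\\
  &=\int\left(\partial_tu+H\cdot\nabla u-u|H|^2\right)d\tM_\eps(t).
\end{aligned}
\end{equation}
Thus $\tM_\eps$ is an integral Brakke flow with boundary $\tG$, and
$\partial[\tM_\eps(t)]=[\tG]$. Off $\tG$, its Gauss density is the density of $\mu$ at
the corresponding point. Where this is $1$, $\mu$ is smooth, by Allard's interior
theorem and elliptic regularity. Hence $\tM_\eps$ is admissible.

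\medskip\noindent{\bf Step 3: Area bounds.}
Apply~\eqref{e:vertical} to functions of $z$ alone. It says that on $(0,\infty)$,
\[
  z_\#(|e^T|^2\mu)=\psi\,dz\quad\text{and}\quad z_\#(|e^\perp|^2\mu)=-\eps\,d\psi
\]
for some nonnegative, nonincreasing function $\psi$. Therefore
\[
  A\ge I(P)=\frac{\mu\{z=0\}}\eps-\int_{(0,\infty)}d\left(e^{-z/\eps}\psi\right)
   =\frac{\mu\{z=0\}}\eps+\psi(0+).
\]
It follows that
\begin{equation}\label{e:area}
  z_\#(|e^T|^2\mu)\le A\,dz\qquad\text{and}\qquad\int|e^\perp|^2\,d\mu\le\eps A.
\end{equation}
In particular, a slab of height $h$ has $\mu$-measure at most $(h+\eps)A$.

\medskip\noindent{\bf Step 4: The limit.}
By (C), along some sequence $\eps\to0$, the flows $\tM_\eps$ converge for $t>0$ in the
complement of $\tG$ to a unit-regular integral Brakke flow that has no mod $2$
boundary there. The boundary of $N\times(0,\infty)$ is strictly mean convex, so
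Theorem~\ref{t:uniform} applies to the family $\{\tM_\eps\}$, with $m+1$ in place of $m$.
By the Arzel\`a--Ascoli Theorem, near each point of $\tG$ and each positive time, the
convergence is smooth and the limit is a classical flow with boundary $\tG$.
The conditions that define a standard flow are local. Thus, by a partition of unity,
the limit $\tM(t)$, $t>0$, is a standard Brakke flow in $N\times(0,\infty)$ with
boundary $\tG$.

\medskip\noindent{\bf Step 5: Removing the extra dimension.}
Fix a nonnegative $\chi\in C^\infty_c(0,\infty)$ with $\int\chi\,dz=1$, and define
measures on $N$ by
\[
  M(t)\phi=\int\phi(x)\chi(z)\,d\tM(t)\qquad(t>0).
\]
By~\eqref{e:area}, $M(t)(N)\le A$. Multiply the first line of~\eqref{e:moving} by
$\eps$, integrate in $t$, and let $\eps\to0$. This gives
$\iint\partial_zu\,d\tM(t)\,dt=0$ for all $u$ compactly supported in $\{z>0,\,t>0\}$.
Hence
\begin{equation}\label{e:product}
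  \tM(t)=M(t)\times dz\qquad\text{for almost all $t$.}
\end{equation}
By slicing, $M(t)$ is an integral varifold with $\partial[M(t)]=[\Gamma]$ for almost
all $t$, and it has the same $H$ and $\nu$ as the product.
Inequality~\eqref{e:brakke} for $M$ and $u$ is then inequality~\eqref{e:brakke} for
$\tM$ and $u\chi$. By~\eqref{e:product}, the Gauss density of $M$ at $(x,t)$ equals
that of $\tM$ at $((x,z),t)$ for every $z$. If $\tM$ is smooth near all these points,
then by continuity \eqref{e:product} holds near $\{x\}\times\spt\chi$ at all nearby
times, so $M$ is smooth near $(x,t)$. Thus $M$ is standard for $t>0$.

\medskip\noindent{\bf Step 6: The initial surface.}
Set $M(0)=\Hh^m\llcorner M_0$. Let $\pi$ be the projection to $N$, and for almost every
$h>0$ let $P_h$ be the projection of the slice of $P$ at height $h$.
Since $\pi_\#[\Gamma\times(0,h)]=0$,
\[
  P_h+[M_0]=\partial\,\pi_\#(P\llcorner\{z<h\}).
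\]
The Jacobian of $\pi$ on $P$ is $|e^\perp|$. So by~\eqref{e:area} and the
Cauchy--Schwarz Inequality, the flat distance from $P_h$ to $[M_0]$ is at most
\[
  \int_{\{z<h\}}|e^\perp|\,d\mu\le A\sqrt{\eps h+\eps^2}.
\]
For $h\in t/\eps+\spt\chi$, this bound tends uniformly to $A\sqrt t$ as $\eps\to0$.
If $\phi\ge0$ is continuous on $N$, then the coarea formula gives
\[
  \tM_\eps(t)(\phi\chi)\ge\int\chi(z)\left(\int_{P_{z+t/\eps}}\phi\,d\Hh^m\right)dz.
\]
Let $\eps\to0$ and then $t\to0$. By lower semicontinuity of mass under flat
convergence,
\[
  \liminf_{t\downarrow0}M(t)\phi\ge M(0)\phi.
\]
Applying this also to $\max\phi-\phi$, and recalling that $M(t)(N)\le A=M(0)(N)$,
we see that $M(t)\to M(0)$.

Finally, \eqref{e:brakke} with $u=1$ gives $\int_0^\infty\int|H|^2\,dM\,dt\le A$.
We may therefore let $a\downarrow0$ in~\eqref{e:brakke}, and so $M$ is a standard
Brakke flow on $[0,\infty)$. This completes the proof of Theorem~\ref{t:main}.\qed

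\section{Weakly Mean-Convex Boundaries}\label{s:weak}

The same method gives Theorems~1.2 and~17.1 of~\cite{Whi21}.
Here $\Gamma$ need not lie in $\partial N$.

\begin{theorem}
Let $t\in[0,T]\mapsto M(t)$ be a standard Brakke flow in $N$ with boundary $\Gamma$,
and let $p\in\Gamma$ and $0<t_0\le T$. The flow is smooth near $(p,t_0)$ in each of
the following cases:
\begin{enumerate}[\upshape(1)]
\item some tangent flow at $(p,t_0)$ lies in a wedge;
\item $p\in\partial N$, and $\partial N$ is strictly mean convex;
\item $p\in\partial N$, $\partial N$ is weakly mean convex, and
 $\spt M(0)\cap\partial N\subset\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{t:main}(b), it suffices to find $s_i\to0$ with
$D(s_i)\to0$ for which the limit $\mu$ in Lemma~\ref{l:slice} lies in a wedge.
(The wedge then contains $T_p\Gamma=\spt\partial[\mu]$, which must be its edge.)

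In case (1), let the tangent flow be the limit of the dilations by $1/r_i$.
By~\eqref{e:monotone}, $\int_1^2D(r_i^2s)\,ds\to0$. Thus $D(r_i^2s)\to0$ for some $s$
along a subsequence, and the resulting $\mu$ is a dilate of a time slice of the
tangent flow.

In the other cases, $\Gamma$ is tangent to $\partial N$ at $p$. We can therefore choose
coordinates, orthonormal at $p$, with $x_1=-w$ and with $x_2=0$ on $\Gamma$.
In case (2), the proof of Theorem~\ref{t:confine} applies unchanged.

In case (3), we use Hopf's barrier. Let $\Pi$ be the nearest-point projection to
$\partial N$. Near $p$, $\Pi(\Gamma)$ is a hypersurface in $\partial N$. On one side of
it, choose a small closed ball $\{h\ge0\}\subset\partial N$ that meets $\Pi(\Gamma)$
only at $p$, where $h$ is smooth and $\nabla h\ne0$ on $\{h=0\}$. Choose $\beta>0$ so
that $\nabla h\ne0$ on $\{0\le h\le\beta t_0\}$. For $0\le t\le t_0$, let
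\[
  v=e^{-\lambda t}\left(e^{\alpha(h+\beta(t-t_0))}-1\right),
  \qquad\phi=w+\eps\,v\circ\Pi.
\]
Near $p$ we have $w\le-d/2$ in $N$, so $d<2\eps v$ where $\phi>0$.
On $\partial N$, the Hessian of $v\circ\Pi$ has trace $\Delta v$ and has no
normal-normal component, so by~\eqref{e:eigen} the largest eigenvalue of
$\nabla^2\phi$ is $2c_0+O(\eps^2)$. Consequently, where $\phi>0$,
\[
  \Tr_m\nabla^2\phi\ge\sum\kappa_j+\eps\Delta v-C_0d-O(\eps^2)
   \ge\eps(\Delta v-2C_0v)-O(\eps^2),
\]
with $C_0$ independent of $v$ and $\eps$. Choose $\alpha$ so large that
$\partial_tv<\Delta v$ on $\{v=0\}$, and then $\lambda$ so large that
$\partial_tv<\Delta v-2C_0v$ on the compact set $\{v\ge0\}$.
For small $\eps$, we then have $\partial_t\phi\le\Tr_m\nabla^2\phi$ where $\phi>0$.

Clearly $\phi\le0$ on $\Gamma$. The compact set $\{v(\cdot,0)\ge0\}\subset\partial N$
misses $\Gamma$ and hence misses $\spt M(0)$. So for small $\eps$,
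$\phi(\cdot,0)\le0$ on $\spt M(0)$. By Lemma~\ref{l:barrier}, $\phi\le0$ on the flow up
to time $t_0$. Since $\phi(p,t_0)=0$, every limit $\mu$ lies in the halfspace
$\{\nabla\phi(p,t_0)\cdot x\le0\}$. For the two sides of $\Pi(\Gamma)$, these
halfspaces are $\{x_1\ge cx_2\}$ and $\{x_1\ge-c'x_2\}$ with $c,c'>0$, and their
intersection is a wedge.
\end{proof}

\end{document}
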